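\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Markov type of smooth normed spaces\\ from two symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naor, Peres, Schramm and Sheffield proved Ball's conjecture that a
normed space whose modulus of smoothness has power type $2$ has Markov
type $2$. We give a short proof of their theorem, for every power type
$q\in(1,2]$ and with a smaller constant. At each interior point of the
path of the Markov chain we attach one extra step. The resulting
random tree can be reversed, and an extra step can be exchanged with
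the true one. These two symmetries reduce the theorem to the
inequality between two vectors that defines smoothness, and no
martingale inequality is needed. A variant of the argument gives
$M_2(L_p)\le\sqrt{p-1}$ for $2\le p<\infty$, in place of
$4\sqrt{p-1}$.
\end{abstract}

\section{Introduction}

Markov type, an invariant due to K.~Ball~\cite{ball}, measures how
fast a reversible Markov chain can move in a metric space. Throughout,
$\{Z_t\}_{t=0}^\infty$ denotes a Markov chain on a finite set
$\{1,\ldots,n\}$, with transition matrix $(a_{ij})$ and initial
distribution $(\pi_i)$. It is {\em stationary and reversible} if
$\pi_ia_{ij}=\pi_ja_{ji}$ for all $i,j$. In that case every $Z_t$ has
distribution $(\pi_i)$.

\begin{definition}[Ball~\cite{ball}]
Let $(X,d)$ be a metric space and $q\ge1$. Write $M_q(X)$ for the
infimum of those $K>0$ for which
$$
\E\,d(f(Z_t),f(Z_0))^q\le K^q\,t\,\E\,d(f(Z_1),f(Z_0))^q
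$$
holds for all $n,t\ge1$, all stationary reversible chains on
$\{1,\ldots,n\}$ and all $f:\{1,\ldots,n\}\to X$. The space $X$ has
{\bf Markov type} $q$ if $M_q(X)<\infty$.
\end{definition}

Ball showed that $M_2(L_2)=1$, and asked about $L_p$ for $2<p<\infty$
and about smooth spaces in general. His question was settled by Naor,
Peres, Schramm and Sheffield~\cite[Theorem~1.2]{npss}. Our purpose is
to give a simpler proof of their theorem. We state it with the
constant that this proof yields; in~\cite{npss} the bound is
$4\sqrt{p-1}$.

\begin{theorem}\label{thm:main}
If the modulus of smoothness of a normed space $X$ has power type $2$,
then $M_2(X)<\infty$. For $2\le p<\infty$ one has
$M_2(L_p)\le2\sqrt{p-1}$.
\end{theorem}

The idea is to compare each step of the chain with a second step taken
from the same point. The difference of the two is symmetric given the
past, so the smoothness inequality applies to it directly. The sum of
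the extra steps is unchanged when time is reversed, whereas the
displacement of the chain changes sign, so convexity removes the extra
steps at no cost.

Section~\ref{sec:background} fixes the definitions, states the
quantitative form of Theorem~\ref{thm:main}, and describes the earlier
proofs and what we take from them. The proof is in
Section~\ref{sec:proof}. Section~\ref{sec:constant}, which is not
needed for Theorem~\ref{thm:main}, removes the remaining factor $2$
and records the consequence for Lipschitz extension. Some remarks and
questions are collected in Section~\ref{sec:discussion}.

\section{Uniform smoothness; the martingale method}
\label{sec:background}

All normed spaces below are real and nonzero, and $1<q\le2$. A normed
space $X$ has {\bf modulus of smoothness of power type} $q$ if there is
$K<\infty$ such that
\begin{equation}\label{eq:modulus}
\frac{\|x+y\|+\|x-y\|}{2}\le1+K\|y\|^q
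\qquad\text{for all $x,y\in X$ with $\|x\|=1$.}
\end{equation}
The {\em $q$-smoothness constant} $S_q(X)$ is the least $S\ge0$ such that
\begin{equation}\label{eq:two}
\frac{\|x+y\|^q+\|x-y\|^q}{2}\le\|x\|^q+S^q\|y\|^q
\qquad\text{for all $x,y\in X$.}
\end{equation}
Taking $x=0$ shows that $S_q(X)\ge1$. The next two facts are standard,
and~\cite{npss} quotes them from~\cite{bcl}. We include the usual
arguments so that Theorem~\ref{thm:main} rests on no citation.

\begin{lemma}\label{lem:standard}
{\rm(a)} If \eqref{eq:modulus} holds, then $S_q(X)<\infty$.\quad
{\rm(b)} If $2\le p<\infty$, then $S_2(L_p)\le\sqrt{p-1}$.
\end{lemma}

\begin{proof}
(a) If $\|y\|\ge\|x\|$, the left side of~\eqref{eq:two} is at most
$4\|y\|^q$. Otherwise scale so that $\|y\|<\|x\|=1$, and write
$\|x\pm y\|=a\pm b$. Then $|b|\le\|y\|$ and $1\le a\le2$, so
$a^q\le a^2\le1+3(a-1)\le1+3K\|y\|^q$. The left side
of~\eqref{eq:two} is thus at most
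$(a^2+b^2)^{q/2}\le a^q+|b|^q\le1+(3K+1)\|y\|^q$.

(b) We may assume that $x,y$ are linearly independent. Then
$h(\tau):=\|x+\tau y\|_p^2$ is $C^2$. Discarding a nonpositive term in
the chain rule and applying H\"older's inequality, we get
$$
h''(\tau)\le2(p-1)\,\|x+\tau y\|_p^{2-p}\int|x+\tau y|^{p-2}y^2
\le2(p-1)\|y\|_p^2 .
$$
Hence $\frac12\bigl(h(1)+h(-1)\bigr)\le h(0)+(p-1)\|y\|_p^2$.
\end{proof}

Theorem~\ref{thm:main} therefore follows from the case $q=2$ of the
next statement.

\begin{theorem}\label{thm:q}
For every normed space $X$ and every $1<q\le2$,
$$
M_q(X)\le2\,S_q(X).
$$
\end{theorem}

This contains~\cite[Theorem~2.3]{npss}, where the factor in front of
$S_q(X)$ is $8/(2^{q+1}-4)^{1/q}>2$.

\medskip

The proof in~\cite{npss} has three stages. First, an extremal argument
adapted from~\cite{ball} turns~\eqref{eq:two} into an inequality for
arbitrary random vectors, from which Pisier's martingale
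inequality~\cite{pisier} is deduced. Second, the two-step increments
of $f(Z_s)$ are expressed through a forward and a backward martingale.
This is a discrete form of the decomposition of Lyons and
Zheng~\cite{lyons-zheng} (see also~\cite{lyons-zhang}). Third, Pisier's
inequality is applied to alternate increments of each martingale, and
odd times are treated separately. The later treatments known to us
keep this decomposition, among them those of Ding, Lee and
Peres~\cite{dlp} and of Naor~\cite[Theorem~4.3]{naor}; the latter has a
constant that stays bounded as $q\to1$. The closest to ours is the
version for cocycles on groups by Naor and
Peres~\cite[Theorem~2.1]{naor-peres}. It uses two identically
distributed martingales and has two boundary terms in place of the
parity distinction, and it too relies on Pisier's inequality.

The ingredients of our proof have all appeared before. That the drift
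of a reversible chain cancels between a path and its reversal is the
principle behind~\cite{lyons-zheng,npss,naor-peres}, and also behind
Peyre's proof of Carne's bound~\cite{peyre}. The extra steps form a
{\em decoupled tangent sequence}, and subtracting such a sequence is a
standard way to symmetrize; see~\cite{dlpg,kw}, and~\cite{bou-rabee}
for the construction along a Markov chain. The iteration
of~\eqref{eq:two} along symmetric increments is the familiar argument
for dyadic martingales, as in~\cite{pisier}. What we have not found in
the literature is the use of time reversal on the chain {\em together
with} its tangent sequence. Because of it the increments never have to
be centered. The first stage above disappears, and the other two become
a single telescoping sum, with no parity cases and no leftover boundary
terms.

\section{Markov chains with side steps}\label{sec:proof}

Fix a stationary reversible chain and a time $t\ge1$. Given
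$Z_0,\ldots,Z_t$, choose $Z_1',\ldots,Z_{t-1}'$ independently, where
$Z_s'$ is obtained by taking one step of the chain from $Z_s$:
$$
\begin{array}{ccccccccccc}
Z_0&\text{---}&Z_1&\text{---}&Z_2&\text{---}&\cdots&\text{---}&Z_{t-1}&\text{---}&Z_t\\
&&|&&|&&&&|&&\\
&&Z_1'&&Z_2'&&&&Z_{t-1}'&&
\end{array}
$$
Thus the probability that $(Z_0,\ldots,Z_t)=(i_0,\ldots,i_t)$ and
$(Z_1',\ldots,Z_{t-1}')=(j_1,\ldots,j_{t-1})$ is
\begin{equation}\label{eq:law}
\bigl(\pi_{i_0}a_{i_0i_1}\cdots a_{i_{t-1}i_t}\bigr)\,
\bigl(a_{i_1j_1}\cdots a_{i_{t-1}j_{t-1}}\bigr).
\end{equation}
This law has two symmetries.
\begin{description}
\item[Reversal.] {\em The law is unchanged if every $Z_s$ is replaced
by $Z_{t-s}$ and every $Z_s'$ by $Z_{t-s}'$.} Indeed, the first bracket
in~\eqref{eq:law} is preserved because $\pi_ia_{ij}=\pi_ja_{ji}$, and
the factors of the second are permuted.
\item[Exchange.] {\em For $1\le s\le t-1$, the law of
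$(Z_0,\ldots,Z_{s+1},Z_1',\ldots,Z_s')$ is unchanged if $Z_{s+1}$ and
$Z_s'$ are swapped.} Indeed, this law is~\eqref{eq:law} with $s+1$ in
place of $t$, where $i_{s+1}$ and $j_s$ enter only through the product
$a_{i_si_{s+1}}a_{i_sj_s}$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $S:=S_q(X)<\infty$, let $f:\{1,\ldots,n\}\to X$, and put
$\En:=\E\|f(Z_1)-f(Z_0)\|^q$. Define
\begin{equation}\label{eq:W}
W_1:=f(Z_1)-f(Z_0),\qquad D_s:=f(Z_{s+1})-f(Z_s'),\qquad
W_{s+1}:=W_s+D_s\qquad(1\le s\le t-1).
\end{equation}
Both $(Z_s,Z_{s+1})$ and $(Z_s,Z_s')$ are distributed as $(Z_0,Z_1)$,
so $\E\|D_s\|^q\le2^q\En$ by the triangle inequality.

The vector $W_s$ is a function of $Z_0,\ldots,Z_s$ and
$Z_1',\ldots,Z_{s-1}'$. Hence the exchange fixes $W_s$ and changes the
sign of $D_s$, and~\eqref{eq:two} gives
$$
\E\|W_{s+1}\|^q=\E\,\frac{\|W_s+D_s\|^q+\|W_s-D_s\|^q}{2}
\le\E\|W_s\|^q+(2S)^q\,\En .
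$$
Since $\E\|W_1\|^q=\En$ and $S\ge1$, it follows that
$\E\|W_t\|^q\le(2S)^q\,t\,\En$.

Summing~\eqref{eq:W} gives $W_t=U-V$, where
$$
U:=f(Z_t)-f(Z_0),\qquad V:=\sum_{s=1}^{t-1}\bigl(f(Z_s')-f(Z_s)\bigr).
$$
The reversal fixes $V$ and changes the sign of $U$, so $\|U+V\|$ and
$\|U-V\|$ have the same distribution. By convexity,
\begin{equation}\label{eq:reverse}
\E\|U\|^q\le\E\,\frac{\|U+V\|^q+\|U-V\|^q}{2}=\E\|W_t\|^q .
\end{equation}
Therefore $\E\|f(Z_t)-f(Z_0)\|^q\le(2S)^q\,t\,\En$.
\end{proof}

\section{A better constant and Lipschitz extension}\label{sec:constant}

The factor $2$ arose because $D_s$ is made of two steps. It can be
reduced, and for $q=2$ removed, by averaging over the side steps. This
takes one more lemma. Set
$$
\kappa_q:=\min\Bigl\{2,\frac1{2^{q-1}-1}\Bigr\},
$$
so that $\kappa_q\ge1$ and $\kappa_2=1$. The lemma is a variant
of~\cite[Lemma~3.1]{ball} and~\cite[Lemma~4.1]{npss}, and it borrows
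their device of bounding an optimal constant in terms of itself. The
difference is that the moment on the right is not centered.

\begin{lemma}\label{lem:uncentered}
Suppose that $S:=S_q(X)<\infty$. For every $x\in X$ and every random
vector $Y$ taking finitely many values in $X$,
$$
\E\|x+Y-\E Y\|^q\le\|x\|^q+\kappa_q\,S^q\,\E\|Y\|^q .
$$
\end{lemma}

\begin{proof}
Put $u:=x-\E Y$. Since $\|\cdot\|^q$ is convex and continuous, there is
a linear functional $\ell$ such that
$r(y):=\|u+y\|^q-\|u\|^q-\ell(y)\ge0$ for all $y\in X$.
Applying~\eqref{eq:two} to the pairs $(u,y)$ and $(u+y,y)$ gives
$$
r(y)+r(-y)\le2S^q\|y\|^q
\qquad\text{and}\qquad
r(2y)\le2r(y)+2S^q\|y\|^q .
$$
Let $c:=\sup_{y\ne0}r(y)/\|y\|^q$. The first inequality shows that
$c\le2S^q$, and the second that $2^qc\le2c+2S^q$. Thus
$c\le\kappa_qS^q$. Finally, as $\ell$ is linear and $r\ge0$,
\[
\E\|u+Y\|^q-\|u+\E Y\|^q=\E\,r(Y)-r(\E Y)\le c\,\E\|Y\|^q .\qedhere
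\]
\end{proof}

\begin{theorem}\label{thm:better}
Every normed space $X$ satisfies $M_q(X)\le\kappa_q^{1/q}S_q(X)$ for
$1<q\le2$. In particular,
$$
M_2(X)\le S_2(X),\qquad\text{and}\qquad
M_2(L_p)\le\sqrt{p-1}\quad\text{for $2\le p<\infty$.}
$$
\end{theorem}

\begin{proof}
In the definitions of $D_s$, $W_s$ and $V$, replace $f(Z_s')$ by
$g(Z_s)$, where $g(i):=\sum_ja_{ij}f(j)$. We still have $W_t=U-V$, and
the reversal still fixes $V$, so~\eqref{eq:reverse} holds. Now
condition on $Z_0,\ldots,Z_s$. Under the conditional law $W_s$ is
constant, and $D_s$ equals $Y:=f(Z_{s+1})-f(Z_s)$ minus its mean.
Applying Lemma~\ref{lem:uncentered} and then averaging, we obtain
$$
\E\|W_{s+1}\|^q\le\E\|W_s\|^q+\kappa_qS^q\,\En .
$$
Since $\kappa_qS^q\ge1$, we conclude that
$\E\|U\|^q\le\E\|W_t\|^q\le\kappa_qS^q\,t\,\En$.
\end{proof}

For a Banach space $Y$, let $K_2(Y)$ be the least $K$ such that
$2\|x\|^2+2K^{-2}\|y\|^2\le\|x+y\|^2+\|x-y\|^2$ for all $x,y\in Y$. Let
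$e(X,Y)$ be the infimum of those $C$ for which every Lipschitz map $f$
from a subset of $X$ to $Y$ has an extension $\tilde f:X\to Y$ with
$\|\tilde f\|_{\Lip}\le C\|f\|_{\Lip}$. Ball's extension
theorem~\cite{ball}, in the form stated in~\cite[Theorem~2.2]{npss},
asserts that $e(X,Y)\le6\,M_2(X)K_2(Y)$. Also,
$K_2(L_q)\le1/\sqrt{q-1}$ for $1<q\le2$, by~\cite{bcl}.
Theorem~\ref{thm:better} thus gives~\cite[Theorem~2.4]{npss} with $6$
in place of $24$.

\begin{corollary}\label{cor:extension}
Any two Banach spaces $X,Y$ satisfy $e(X,Y)\le6\,S_2(X)K_2(Y)$. In
particular,
$$
e(L_p,L_q)\le6\sqrt{\frac{p-1}{q-1}}\qquad\text{for $1<q\le2\le p<\infty$.}
$$
\end{corollary}

\section{Discussion and open problems}\label{sec:discussion}

\begin{enumerate}
\item The two symmetries are statements about distributions, so they
control other moments as well. For example, let $f$ be real valued, let
$2\le p<\infty$, and write $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. In the
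notation of Section~\ref{sec:proof}, the exchange gives
$\|W_s+D_s\|_p=\|W_s-D_s\|_p$, so
$\|W_{s+1}\|_p^2\le\|W_s\|_p^2+(p-1)\|D_s\|_p^2$ by
Lemma~\ref{lem:standard}(b). The reversal gives
$\|U\|_p\le\|W_t\|_p$. Hence
$$
\|f(Z_t)-f(Z_0)\|_p\le2\sqrt{(p-1)\,t}\;\|f(Z_1)-f(Z_0)\|_p .
$$
This is~\cite[Theorem~4.5]{npss}, where the factor is $16\sqrt{pt}$.

\item The inequality $M_2(X)\le S_2(X)$ is an equality for Hilbert
space, where it recovers Ball's $M_2(L_2)=1$. We do not know whether
$M_2(L_p)=\sqrt{p-1}$ for any $p>2$.

\item It is conjectured in~\cite{npss} that
$e(L_p,L_q)\le\sqrt{(p-1)/(q-1)}$ for $1<q\le2\le p<\infty$. The factor
$6$ by which Corollary~\ref{cor:extension} misses this bound now comes
entirely from Ball's extension theorem. Can it be removed?
\end{enumerate}

\end{document}
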